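\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Op}{\mathsf{H}_{\alpha,\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[$\delta$-interaction on an arbitrarily deformed plane]{Existence of a bound state
induced by $\delta$-interaction supported on an arbitrarily deformed plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator in $\R^3$ with an attractive $\delta$-interaction
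of strength $\alpha>0$ supported on a locally Lipschitz surface $\Gamma$ of any topology.
We prove that its spectral threshold lies strictly below $-\frac14\alpha^2$ whenever
$\Gamma$ is not a plane and each of its two sides contains a channel to infinity that
widens at least logarithmically, at a rate determined by $\alpha$. Consequently, every
non-trivial local deformation of the plane induces a bound state for every $\alpha>0$,
and so does every non-planar graph whose slope vanishes at infinity. For local
deformations this was previously known only for strong coupling or for small amplitude.
The proof uses weighted surfaces of prescribed mean curvature.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
An attractive $\delta$-interaction supported on a curve or a surface models a quantum
particle that is attached to this set but is able to tunnel between its parts; see the
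review~\cite{E08}. A basic question about such leaky structures is whether bending of
the support binds the particle.

For asymptotically straight curves in the plane, Exner and Ichinose~\cite{EI01} showed
that it does, whatever the coupling. For surfaces in $\R^3$ the answer has been known
in special situations only. Exner and Kondej~\cite{EK03} treated asymptotically planar
surfaces at strong coupling. Exner, Kondej and Lotoreichik~\cite{EKL18} treated local
deformations of the plane of small amplitude. Arbitrary coupling was reached for conical
surfaces~\cite{BEL14a,OP18} and, by Krej\v{c}i\v{r}\'ik and K\v{r}\'i\v{z}~\cite{KK24},
for a class of surfaces with a rotationally symmetric end and positive total Gauss
curvature. In these last cases the binding is produced at infinity, a mechanism which
a local deformation lacks. The question for arbitrary coupling was posed
in~\cite[Problem~7.5]{E08}, and the recent paper~\cite{HLV26} still lists the general
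three-dimensional result as missing.

Our aim is to answer this question for all local deformations of the plane, with no
restriction on their size or topology or on the coupling. The answer follows from a
rigidity theorem, which singles out the plane in a much larger class of unbounded
surfaces that need not be asymptotically flat.

\subsection*{Notations}
All functions are real-valued. We write $B_r(x)$ for the open ball in $\R^3$ with
centre $x$ and radius $r$, $\one_U$ for the indicator of a set $U$, and
$a_-=\max\{-a,0\}$. The symbol $\|\cdot\|$ stands for the norm of $L^2(\R^3)$.
Integrals with no indicated domain are over $\R^3$, and integrals over surfaces are
taken with respect to area. The letters $c$ and $C$ denote positive constants which
may change from line to line.

\subsection{The spectral problem for $\delta$-interaction supported on a separating surface}
We work with the following class of supports.

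\begin{definition}
A non-empty closed set $\Gamma\subset\R^3$ is a \emph{separating surface} if
$\R^3\setminus\Gamma$ is the union of disjoint open sets $\Omega_+$ and $\Omega_-$ such
that near each of its points, in suitable Cartesian coordinates, $\Gamma$ is the graph
of a Lipschitz function with $\Omega_+$ above it and $\Omega_-$ below it.
\end{definition}

The Lipschitz constants need not be uniform, and $\Gamma$ need not be connected.
We put $d(x):=\dist(x,\Gamma)$ and regard the area measure $\sigma$ of $\Gamma$ as a
measure on $\R^3$. For $\alpha>0$ let
\[
 \frh_{\alpha,\Gamma}[u]:=\int|\nabla u|^2-\alpha\int_\Gamma u^2,
 \qquad
 \lambda_1^\alpha(\Gamma):=\inf_{0\ne u\in C_0^\infty(\R^3)}
 \frac{\frh_{\alpha,\Gamma}[u]}{\|u\|^2}\in[-\infty,\infty).
\]
If $\Gamma$ is uniformly Lipschitz, for instance if it coincides outside a compact set
with the graph of a globally Lipschitz function, then $\frh_{\alpha,\Gamma}$ is closed
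and semibounded on $H^1(\R^3)$; cf.~\cite{BEKS,BEL14b}. It then defines the self-adjoint
operator $\Op$ corresponding to $-\Delta-\alpha\delta_\Gamma$, and
$\lambda_1^\alpha(\Gamma)=\inf\sigma(\Op)$. For a plane this number is $-\frac14\alpha^2$.

The next statement summarises the known facts about the surfaces considered
in~\cite{EKL18}.

\begin{prop}\label{prop:known}
Let $\Gamma$ be the graph of $\beta f$, where $\beta>0$ and $f\not\equiv0$ is a
sufficiently smooth, compactly supported function on $\R^2$.
\begin{enumerate}
\item[(i)] $\sigma_{\rm ess}(\Op)=[-\frac14\alpha^2,\infty)$; see \cite{EK03,BEL14b}.
\item[(ii)] For fixed $\beta$ and large $\alpha$, $\sigma_{\rm d}(\Op)\neq\varnothing$;
see \cite{EK03}.
\item[(iii)] For fixed $\alpha$ and small $\beta$, $\sigma_{\rm d}(\Op)$ is a single simple
eigenvalue, and
$\beta^2\ln(-\frac14\alpha^2-\lambda_1^\alpha(\Gamma))\to-16\pi/\mathcal D_{\alpha,f}$
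as $\beta\to0+$, with an explicit $\mathcal D_{\alpha,f}>0$; see
\cite{EKL18}.\footnote{We quote the asymptotics in logarithmic form. In
arXiv:1703.10854 the binding energy is given with the prefactor $1+o(1)$. This cannot
hold for all $\alpha$ and $f$, because the dilation
$(\alpha,f)\mapsto(\alpha/\ell,\ell f(\cdot/\ell))$ preserves $\mathcal D_{\alpha,f}$ and
divides the energy by $\ell^2$. The asymptotics is not used below.}
\end{enumerate}
\end{prop}

\subsection{Main result}
Roughly speaking, among surfaces that leave enough room on both sides, the plane has
the highest spectral threshold, and no other surface attains it.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a separating surface and let $\alpha>0$.
\begin{enumerate}
\item[(i)] If both $\Omega_+$ and $\Omega_-$ contain arbitrarily large balls, then
$\lambda_1^\alpha(\Gamma)\le-\frac14\alpha^2$.
\item[(ii)] Suppose that there is a $1$-Lipschitz curve $\gamma\colon\R\to\R^3$ such that
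$\gamma(t)\in\Omega_\pm$ for all sufficiently large $\pm t$ and
\begin{equation}\label{eq:channel}
 \int_\R e^{-\theta d(\gamma(t))}\dd t<\infty\qquad\text{for some }\theta\in(0,\alpha).
\end{equation}
Then $\lambda_1^\alpha(\Gamma)<-\frac14\alpha^2$, unless $\Gamma$ is a plane.
\end{enumerate}
\end{thm}

The hypothesis of (ii) holds for every $\alpha>0$ if, for example, each of $\Omega_\pm$
contains an infinite open cone. Nothing is assumed about curvature, area growth or
topology. The hypothesis of (i) alone does not give the strict inequality; see
Section~\ref{sec:dis}.

\begin{cor}\label{cor:main}
Let $\Gamma$ be a separating surface, not a plane, which coincides outside a compact set
with the graph of a locally Lipschitz function $f\colon\R^2\to\R$. Then the following
holds for every $\alpha>0$.
\begin{enumerate}
\item[(i)] If $\ln(1+|f(x)|)=o(|x|)$ as $|x|\to\infty$, then
$\lambda_1^\alpha(\Gamma)<-\frac14\alpha^2$.
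\item[(ii)] If $\nabla f(x)\to0$ as $|x|\to\infty$, then
$\inf\sigma_{\rm ess}(\Op)\ge-\frac14\alpha^2$, and $\lambda_1^\alpha(\Gamma)$ is a simple
discrete eigenvalue below $-\frac14\alpha^2$.
\end{enumerate}
In particular, in the setting of Proposition~\ref{prop:known} one has
$\sigma_{\rm d}(\Op)\ne\varnothing$ for all $\alpha,\beta>0$.
\end{cor}

The proof starts from the following observation. Let $s:=\pm1$ on $\Omega_\pm$ and
$h=\alpha s$. Then $|\nabla h|=2\alpha\delta_\Gamma$, so that
\[
 4\big(-\Delta-\alpha\delta_\Gamma+\tfrac14\alpha^2\big)=-4\Delta+h^2-2|\nabla h|.
\]
The expression on the right governs the stability of weighted surfaces with prescribed
mean curvature, known as warped $\mu$-bubbles. If the operator is non-negative, we use
a positive solution as the weight and construct a complete minimising surface $\Sigma$.
This surface is smooth however rough $\Gamma$ may be. Its stability inequality contains
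the term $(k_1-k_2)^2$, familiar from the strong-coupling analysis of~\cite{EK03}, but
it is valid for every $\alpha$. It leads to a contradiction unless $\Gamma$ is a plane.

The geometric tools are borrowed from the theory of scalar curvature. The $\mu$-bubbles
are due to Gromov~\cite{G23}, and we use the warped version of Chodosh and Li~\cite{CL24}.
Positive solutions serve as weights already in~\cite{FS80,SY83}. Spectral curvature bounds
are treated by related methods in~\cite{HKKZ,CS25,CS26}, and the second variation
computation below is of the kind found in~\cite{CL24,CS25}. The idea of proving rigidity
by giving up a little positivity in a compact set, to gain strict positivity elsewhere,
appears in~\cite{L13,Z23}. Our contribution is the link with $\delta$-interactions, the
regularisation in Proposition~\ref{prop:pair}, and the barrier in
Section~\ref{sec:proof} which keeps $\Sigma$ from escaping to infinity.

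\subsection*{Organisation of the paper}
Section~\ref{sec:pos} converts the inequality $\lambda_1^\alpha(\Gamma)\ge-\frac14\alpha^2$
into a pointwise inequality for smooth functions. Section~\ref{sec:bub} contains the
facts about $\mu$-bubbles. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved
in Section~\ref{sec:proof}. In Section~\ref{sec:dis} we examine the role of the hypotheses
and say what remains open.

\section{Positive solutions}\label{sec:pos}

A dilation reduces Theorem~\ref{thm:main} to the case $\alpha=2$. Throughout this section
we take $\alpha=2$ and assume that $\lambda_1^2(\Gamma)\ge-1$, that is,
\begin{equation}\label{eq:q}
 \frq[u]:=\int\big(|\nabla u|^2+u^2\big)-2\int_\Gamma u^2\ge0,
 \qquad u\in C_0^\infty(\R^3).
\end{equation}

\subsection{Ground state representation}
In a chart where $\Gamma=\{z=f(x)\}$, the measure $\sigma$ is the distributional derivative
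$\partial_z\big((1+|\nabla f(x)|^2)^{1/2}\one_{\{z>f(x)\}}\big)$. A partition of unity
therefore gives
\begin{equation}\label{eq:div}
 \sigma=\div F+G,\qquad F\in L^\infty_{\rm loc}(\R^3;\R^3),\quad G\in L^\infty_{\rm loc}(\R^3).
\end{equation}
Thus $\int_\Gamma u^2=\int(Gu^2-2uF\cdot\nabla u)$, and for every bounded open set $U$
\begin{equation}\label{eq:garding}
 \|u\|_{H^1}^2\le2\frq[u]+C_U\|u\|^2,\qquad u\in H^1_0(U).
\end{equation}
By~\eqref{eq:div}, the equation
\begin{equation}\label{eq:w}
 -\Delta w+w=2w\sigma
\end{equation}
is of divergence form with locally bounded coefficients. Hence the Harnack inequalities
and the local H\"older estimates of~\cite[Thms.~8.18, 8.20, 8.24]{GT} apply to it.

\begin{lem}\label{lem:w}
Equation~\eqref{eq:w} has a positive continuous weak solution $w\in H^1_{\rm loc}(\R^3)$.
Moreover, the following claims hold, with $u\in C_0^\infty(\R^3)$ arbitrary.
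\begin{enumerate}
\item[(i)] $\frq[u]=\int w^2|\nabla(u/w)|^2$.
\item[(ii)] If $0\le\chi\in C_0^\infty(\R^3)$, $\chi\not\equiv0$, and $U$ is a ball, then
$\|u\|^2_{H^1(U)}\le C\big(\frq[u]+\int\chi u^2\big)$ with $C$ independent of $u$.
\item[(iii)] If $|\nabla\ln w|=1$ on $\R^3\setminus\Gamma$, then $\Gamma$ is a plane.
\end{enumerate}
\end{lem}

\begin{proof}
Existence follows from the usual exhaustion argument. By~\eqref{eq:q}
and~\eqref{eq:garding}, the form $\frq+k^{-1}\|\cdot\|^2$ is coercive on $H^1_0(B_k(0))$.
Let $w_k$ solve the associated Dirichlet problem with right-hand side
$\one_{B_k(0)\setminus B_{k-1}(0)}$. Testing with $(w_k)_-$ gives $w_k\ge0$, and $w_k>0$
by the weak Harnack inequality. By the Harnack, H\"older and Caccioppoli estimates,
a subsequence of $w_k/w_k(0)$ converges locally uniformly and weakly in $H^1_{\rm loc}$
to a positive solution $w$.

(i) Test~\eqref{eq:w} with $u^2/w$.

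(ii) Take $\xi\in C_0^\infty(\R^3)$ equal to $1$ on $U$, and a ball $U'$ containing the
supports of $\xi$ and $\chi$. By (i) and the Poincar\'e inequality,
$\|u/w\|^2_{H^1(U')}\le C(\frq[u]+\int\chi u^2)$. By (i) again,
$\frq[\xi u]+\|\xi u\|^2\le C\|u/w\|^2_{H^1(U')}$. Now apply~\eqref{eq:garding} to $\xi u$.

(iii) The function $g=\ln w$ satisfies $\Delta g=1-|\nabla g|^2-2\sigma=-2\sigma$.
Off $\Gamma$ it is harmonic, so $0=\frac12\Delta|\nabla g|^2=|\nabla^2g|^2$.
Thus near a point of $\Gamma$ its gradient equals constant unit vectors $e_\pm$ in
$\Omega_\pm$. If $\nu$ is the unit normal pointing into $\Omega_+$, then
$\Delta g=-2\sigma$ means $(e_+-e_-)\cdot\nu=-2$ almost everywhere, whence $e_\pm=\mp\nu$.
So $\nu$ is locally constant, and $\Gamma$ is a locally finite union of parallel planes.
Moreover, $\nabla g$ points towards each of them from both sides. This is impossible
in a slab between two neighbouring planes, where $g$ is affine. Hence there is only
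one plane.
\end{proof}

\subsection{Regularised reformulation}
For smooth functions $v>0$ and $h$ on $\R^3$ we define
\begin{equation}\label{eq:QP}
\begin{split}
 Q(v,h)&:=-4\frac{\Delta v}{v}+h^2-2|\nabla h|,\\
 P(v,h)&:=Q(v,h)+\Big(|\nabla\ln v|-\frac{|h|}{2}\Big)^2.
\end{split}
\end{equation}
We call the pair $(v,h)$ \emph{admissible} if $h=2s$ and $|\Delta v|\le2v$ on $\{d>1\}$.

\begin{prop}\label{prop:pair}
Assume~\eqref{eq:q}.
\begin{enumerate}
\item[(i)] If $\lambda_1^2(\Gamma)>-1$, there is an admissible pair with $\inf Q(v,h)>0$.
\item[(ii)] If $\Gamma$ is not a plane, there is an admissible pair such that $P(v,h)>0$
everywhere and $Q(v,h)>0$ outside a compact set.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a construction common to both claims. Let $B$ be a ball whose concentric
double $2B$ has positive distance from $\Gamma$. Let $\chi\in C_0^\infty(B)$ satisfy
$0\le\chi\le1$ and $\chi\not\equiv0$. For $t\in[0,\frac12]$ put
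$\frq_t[u]:=\frq[u]+t\int\chi u^2$, and suppose that
\begin{equation}\label{eq:sub}
 \frq_t[u]\ge c\int\chi u^2\qquad\text{for some }c>0\text{ and all }u\in C_0^\infty(\R^3).
\end{equation}
This is automatic if $t>0$. By Lemma~\ref{lem:w}\,(ii), $\frq_t$ then dominates the
squared $H^1$-norm on every ball.

Take a smooth, locally finite partition of unity $\{\zeta_j\}_{j\ge1}$ with compact
supports. Take also $\widetilde\zeta_j\in C_0^\infty(\R^3)$ with locally finite supports
such that $\widetilde\zeta_j\ge4\zeta_j+2|\nabla\zeta_j|$. Let $\varrho_j\ge0$ be a standard
mollifier supported in $B_{\tau_j}(0)$, where $3\tau_j<\min\{1,\dist(2B,\Gamma)\}$, and set
\[
 s_j:=s*\varrho_j,\qquad\sigma_j:=\sigma*\varrho_j,\qquad
 \omega_j:=\one_{\{d<2\tau_j\}}*\varrho_j.
\]
Then $|\nabla s_j|\le2\sigma_j$ and $|s_j-s|\le2\omega_j$. With a smooth $W>0$ to be
chosen, define
\[
 h:=2\sum_j\zeta_js_j,\qquad
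 V:=1-\sum_j\big(2\zeta_j\sigma_j+\widetilde\zeta_j\omega_j\big)+t\chi-W.
\]
On $\{d>1\}\cup2B$ we have $h=2s$ and $V=1+t\chi-W$. Using $\sum_j\nabla\zeta_j=0$, we get
\begin{align*}
 \tfrac14h^2&\ge1-2\big|\tfrac12h-s\big|\ge1-4\sum_j\zeta_j\omega_j,\\
 \tfrac12|\nabla h|&=\Big|\sum_j\big(\zeta_j\nabla s_j+(s_j-s)\nabla\zeta_j\big)\Big|
 \le\sum_j\big(2\zeta_j\sigma_j+2|\nabla\zeta_j|\omega_j\big).
\end{align*}
Consequently,
\begin{equation}\label{eq:hV}
 h^2-2|\nabla h|-4V\ge4W-4t\chi.
\end{equation}

Next, $\int(|\nabla u|^2+Vu^2)=\frq_t[u]-\int Wu^2-\sum_je_j[u]$, where
\[
 e_j[u]:=2\int\zeta_ju^2\dd(\sigma_j-\sigma)+\int\widetilde\zeta_j\omega_ju^2.
\]
Let $U_j$ be a ball containing $\supp\widetilde\zeta_j$. By the Sobolev inequality,
$\|u^2\|_{W^{1,3/2}(U_j)}\le C_j\|u\|^2_{H^1(U_j)}$. So~\eqref{eq:div} and H\"older's
inequality bound $|e_j[u]|$ by
\[
 C_j\big(\|F*\varrho_j-F\|_{L^3(U_j)}+\|G*\varrho_j-G\|_{L^3(U_j)}
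 +\|\omega_j\|_{L^3(U_j)}\big)\|u\|^2_{H^1(U_j)}.
\]
The bracket tends to zero with $\tau_j$. We fix $\tau_j$ so that
$|e_j[u]|\le2^{-j-2}\frq_t[u]$ for all $u$. We take $W=\sum_j\eps_j\zeta_j$ with
$\eps_j>0$ so small that $\int Wu^2\le\frac14\frq_t[u]$ for all $u$, that $W\le\frac12$,
and that $W\le t$ if $t>0$. Then
\begin{equation}\label{eq:equiv}
 \tfrac12\frq_t[u]\le\int\big(|\nabla u|^2+Vu^2\big)\le\tfrac32\frq_t[u].
\end{equation}
A non-negative Schr\"odinger operator on $\R^3$ with a smooth potential has a smooth
positive solution~\cite[Thm.~1]{FS80}. So there is $v>0$ with $\Delta v=Vv$. The pair
$(v,h)$ is admissible, and~\eqref{eq:hV} gives
\begin{equation}\label{eq:Qlow}
 Q(v,h)\ge4W-4t\chi.
\end{equation}

(i) Here $\frq[u]\ge c\|u\|^2$ with some $c\in(0,1]$, so we may take $t=0$.
By~\eqref{eq:equiv} we may choose $v$ to solve $\Delta v=(V-\frac c2)v$ instead.
The pair is still admissible, and $Q(v,h)\ge2c$.

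(ii) By Lemma~\ref{lem:w}\,(iii) we can choose $B$ so that $|\nabla\ln w|\ne1$ on
$\overline B$. If~\eqref{eq:sub} holds for $t=0$, then~\eqref{eq:Qlow} with $t=0$ proves
the claim. Otherwise, for each $t\in(0,\frac12]$ there is $u_t\in C_0^\infty(\R^3)$ with
$\int\chi u_t^2=1$ and $\frq[u_t]\le t$. Let $(v_t,h_t)$ be the pair constructed above,
with $v_t=1$ at the centre of $B$. On $2B$ we have $|\Delta v_t-v_t|\le tv_t$.
By Harnack's inequality and interior estimates, the $v_t$ are bounded away from zero on
$\overline B$ and form a precompact family in $C^1(\overline B)$. The ground state
representations for $w$ and $v_t$, together with~\eqref{eq:equiv}, give
\[
 \int_Bw^2|\nabla(u_t/w)|^2\le t,\qquad\int_Bv_t^2|\nabla(u_t/v_t)|^2\le3t.
\]
By the Poincar\'e inequality there are numbers $c_t,c_t'$ such that $u_t-c_tw$ and
$u_t-c_t'v_t$ tend to zero in $L^2(B)$ as $t\to0+$. Since $\int\chi u_t^2=1$, both
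$|c_t|$ and $|c_t'|$ stay bounded and bounded away from zero. Hence every limit point
of $v_t$ is a positive multiple of $w$ on $B$, and so $\nabla\ln v_t\to\nabla\ln w$
uniformly on $\overline B$. For small $t$ we conclude that
\[
 P(v_t,h_t)\ge-4t+\big(|\nabla\ln v_t|-1\big)^2>0\qquad\text{on }B.
\]
Outside $\supp\chi$ we have $P(v_t,h_t)\ge Q(v_t,h_t)>0$ by~\eqref{eq:Qlow}.
\end{proof}

\section{Warped $\mu$-bubbles}\label{sec:bub}

In this section $v>0$ and $h$ are arbitrary smooth functions on $\R^3$, and
$Q=Q(v,h)$, $P=P(v,h)$ are as in~\eqref{eq:QP}.

\subsection{Minimising sets}
For a set $E$ of locally finite perimeter, with reduced boundary $\partial^*E$, and a
bounded open set $U$, let
\[
 \mathcal A(E;U):=\int_{\partial^*E\cap U}v^2+\int_{E\cap U}hv^2.
\]
We say that $E$ is \emph{minimising} for $(v,h)$ if $\mathcal A(E;U)\le\mathcal A(E';U)$
whenever $E\triangle E'$ is compactly contained in $U$. The complement of $E$ is then
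minimising for $(v,-h)$.

Minimising sets always exist, although they may be empty or equal to $\R^3$. Indeed,
let $E_k$ minimise $\mathcal A(\,\cdot\,;B_{k+1}(0))$ among subsets of $B_k(0)$.
Comparison with $E_k\setminus B_R(0)$ bounds the perimeter of $E_k$ in $B_R(0)$ uniformly
in $k$. So a subsequence converges in $L^1_{\rm loc}$, and the limit is minimising by
the standard cut-and-paste argument; cf.~\cite[\S21.5]{M12}.

Locally, a minimising set minimises the ordinary perimeter in balls of radius $r$ up to
an error $Cr^3$. In $\R^3$ such sets have $C^{1,1/2}$ boundary with no singular
points~\cite{T82}, and the Euler--Lagrange equation improves this to $C^\infty$;
cf.~\cite[Prop.~12]{CL24}. We therefore take $E$ open, with $\partial E$ a smooth,
properly embedded surface.

\begin{lem}\label{lem:local}
There are absolute constants $C_0,\Lambda>0$ with the following property. Let $E$ be
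minimising, and suppose that $|\Delta v|\le2v$ and that $h$ has constant sign in $B_2(x)$.
\begin{enumerate}
\item[(i)] The area of $\partial E\cap B_1(x)$ is at most $C_0$.
\item[(ii)] If $h\ge\Lambda$ in $B_1(x)$, then $x\notin\overline E$.
If $h\le-\Lambda$ in $B_1(x)$, then $x\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to the complement if necessary, we may assume $h\ge0$. Normalise $v(x)=1$.
By Harnack's inequality, $c\le v\le C$ on $B_{3/2}(x)$. Put
$M(r):=\int_{E\cap B_r(x)}v^2$. Comparison with $E\setminus B_r(x)$ gives, for almost all
$r<\frac32$,
\begin{equation}\label{eq:comp}
 \int_{\partial E\cap B_r(x)}v^2+\int_{E\cap B_r(x)}hv^2\le M'(r)\le C.
\end{equation}
This proves (i). If $h\ge\Lambda$ in $B_1(x)$, then $M'\ge\Lambda M$ on $(0,1)$, so
$M(\frac34)\le Ce^{-\Lambda/4}$. On the other hand, \eqref{eq:comp} and the isoperimetric
inequality for $E\cap B_r(x)$ give $M^{2/3}\le CM'$. Thus $M(\frac12)>0$ would imply
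$M(\frac34)\ge c$. For large $\Lambda$ we must have $M(\frac12)=0$, which proves (ii).
\end{proof}

\subsection{Stability}
For an oriented surface $\Sigma$ with unit normal $n$, let $k_1,k_2$ be the principal
curvatures, signed so that $H:=k_1+k_2=\div_\Sigma n$. We write $K=k_1k_2$ and
$|A|^2=k_1^2+k_2^2$. We use the following published results.

\begin{thm}\label{thm:tools}
Let $\Sigma\subset\R^3$ be a smooth, connected, non-compact, oriented and properly embedded
(hence complete) surface without boundary.
\begin{enumerate}
\item[(a)] {\rm(B\'erard and Castillon \cite[Thm.~1.1]{BC14})} Let $a>\frac14$ and
$0\le Y\in L^1(\Sigma)$. If $\int_\Sigma(|\nabla_\Sigma\eta|^2+aK\eta^2+Y\eta^2)\ge0$ for
all $\eta\in C_0^1(\Sigma)$, then the area of geodesic balls of $\Sigma$ grows at most
quadratically.
\item[(b)] {\rm(Huber, Cohn-Vossen; see \cite[\S1]{BC14})} If $K_-\in L^1(\Sigma)$, then
$K\in L^1(\Sigma)$ and $\int_\Sigma K\le2\pi\chi(\Sigma)\le2\pi$.
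\item[(c)] {\rm(White \cite{W87})} If $|A|\in L^2(\Sigma)$, then
$\int_\Sigma K\in4\pi\mathbb Z$.
\item[(d)] {\rm(Simon's monotonicity formula \cite[\S1]{S93})} There is an absolute constant
$c_0>0$ such that $\int_{\Sigma\cap B_1(x)}(1+H^2)\ge c_0$ for all $x\in\Sigma$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:stab}
Let $E$ be minimising and let $\Sigma$ be a connected component of $\partial E$ with
$Q_-\in L^1(\Sigma)$. Then $\int_\Sigma Q\le0$. If $\Sigma$ is non-compact, then moreover
\begin{equation}\label{eq:key}
 \int_\Sigma\big(P+\tfrac34H^2\big)\le0.
\end{equation}
\end{prop}

\begin{proof}
Let $g=\ln v$ and let $n$ be the outer normal of $E$. The first variation of $\mathcal A$
with normal speed $\varphi\in C_0^\infty(\Sigma)$ is
$\int_\Sigma(H+2\partial_ng+h)\varphi v^2$. Hence
\begin{equation}\label{eq:EL}
 H+2\partial_ng+h=0\qquad\text{on }\Sigma.
\end{equation}
The variations of $H$ and $n$ are $-\Delta_\Sigma\varphi-|A|^2\varphi$ and
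$-\nabla_\Sigma\varphi$. So non-negativity of the second variation reads
\[
 0\le\int_\Sigma v^2\Big(|\nabla_\Sigma\varphi|^2
 +\big(2\nabla^2g(n,n)-|A|^2+\partial_nh\big)\varphi^2\Big).
\]
We substitute $\varphi=\eta/v$ and
\[
 \nabla^2g(n,n)=\frac{\Delta v}{v}-|\nabla_\Sigma g|^2-(\partial_ng)^2
 -\Delta_\Sigma g-H\partial_ng.
\]
By~\eqref{eq:EL}, $2(\partial_ng)^2+2H\partial_ng=\frac12(h^2-H^2)$. Also
$|A|^2-\frac12H^2=\frac12(k_1-k_2)^2$. After integrating the term with $\Delta_\Sigma g$
by parts we obtain
\begin{multline*}
 0\le\int_\Sigma\big(|\nabla_\Sigma\eta|^2+2\eta\nabla_\Sigma\eta\cdot\nabla_\Sigma g\big)\\
 +\int_\Sigma\Big(2\frac{\Delta v}{v}-\frac{h^2}{2}+\partial_nh-|\nabla_\Sigma g|^2
 -\frac{(k_1-k_2)^2}{2}\Big)\eta^2.
\end{multline*}
We multiply by $2$ and use $\partial_nh\le|\nabla h|$ and
$4\eta\nabla_\Sigma\eta\cdot\nabla_\Sigma g\le4|\nabla_\Sigma\eta|^2+\eta^2|\nabla_\Sigma g|^2$.
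The result is
\begin{equation}\label{eq:stab}
 \int_\Sigma\big(Q+(k_1-k_2)^2+|\nabla_\Sigma g|^2\big)\eta^2
 \le6\int_\Sigma|\nabla_\Sigma\eta|^2.
\end{equation}
By approximation this holds for all compactly supported Lipschitz functions $\eta$.
If $\Sigma$ is compact, we take $\eta=1$ and are done.

Let $\Sigma$ be non-compact. Since $(k_1-k_2)^2=H^2-4K\ge-4K$, inequality~\eqref{eq:stab}
allows us to apply Theorem~\ref{thm:tools}\,(a) with $a=\frac23$ and $Y=\frac16Q_-$.
Thanks to the quadratic area growth, logarithmic cut-offs of the geodesic distance give
functions $0\le\eta_k\le1$ with $\eta_k\to1$ pointwise and
$\int_\Sigma|\nabla_\Sigma\eta_k|^2\to0$. By Fatou's lemma and $Q_-\in L^1(\Sigma)$,
\begin{equation}\label{eq:int}
 \int_\Sigma\big(Q+(k_1-k_2)^2+|\nabla_\Sigma g|^2\big)\le0,
\end{equation}
and all three terms are integrable. In particular $\int_\Sigma Q\le0$.

Now $K_-\le\frac14(k_1-k_2)^2$ is integrable. By Theorem~\ref{thm:tools}\,(b), $K$ is
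integrable and $\int_\Sigma K\le2\pi$. Then $|A|^2=(k_1-k_2)^2+2K$ is integrable, and
part (c) forces $\int_\Sigma K\le0$. Therefore $\int_\Sigma H^2\le\int_\Sigma(k_1-k_2)^2$.
Finally, by~\eqref{eq:EL},
\[
 \tfrac14H^2+|\nabla_\Sigma g|^2=\big|\nabla g+\tfrac12hn\big|^2
 \ge\big(|\nabla g|-\tfrac12|h|\big)^2=P-Q.
\]
Inserting the last two inequalities into~\eqref{eq:int} gives~\eqref{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

The argument has five steps. In the first four we take $\alpha=2$, so that $\theta<2$
in~\eqref{eq:channel}.

\medskip
\noindent\underline{\emph{Step 1: Barriers.}}
Fix a smooth $\zeta\colon\R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on
$[1,\infty)$ and $|\zeta'|\le2$. Let $\kappa\in(0,1)$. Let $\mathcal B_j=B_{r_j}(x_j)$ be a
locally finite family of balls in $\{d>3\}$ with $r_j\ge3$. The functions
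\[
 b_j(x):=\exp\Big(-2\kappa\sqrt{1+|x-x_j|^2}\Big)\,\zeta(r_j-|x-x_j|)
\]
are smooth, vanish outside $\mathcal B_j$, and satisfy
\begin{equation}\label{eq:b}
 |\nabla b_j|\le2\kappa b_j+15e^{-2\kappa r_j}\one_{\mathcal B_j},
 \qquad b_j\ge e^{-5}\ \text{ on }B_2(x_j).
\end{equation}
Given weights $a_j>0$, an admissible pair $(v,h_0)$ and $\eps>0$, we put
\[
 \Phi:=\sum_ja_jb_j,\qquad m:=30\sum_ja_je^{-2\kappa r_j}\one_{\mathcal B_j},
 \qquad h_\eps:=h_0+\eps s\Phi.
\]
The function $h_\eps$ is smooth, and on $\{d>1\}$ it equals $s(2+\eps\Phi)$. There we have
$h_\eps^2\ge4+4\eps\Phi$ and $2|\nabla h_\eps|\le\eps(4\kappa\Phi+m)$. Since $\Phi$ and $m$
vanish on $\{d<3\}$, we obtain on all of $\R^3$
\begin{equation}\label{eq:Qeps}
 Q(v,h_\eps)\ge Q(v,h_0)+4(1-\kappa)\eps\Phi-\eps m.
\end{equation}

\medskip
\noindent\underline{\emph{Step 2: Proof of Theorem~\ref{thm:main}\,(i).}}
Suppose that $\lambda_1^2(\Gamma)>-1$. Proposition~\ref{prop:pair}\,(i) gives an admissible
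pair with $Q(v,h_0)\ge c>0$. We apply Step~1 with $\kappa=\frac12$, $\eps=1$, two balls
$B_r(x_\pm)\subset\Omega_\pm\cap\{d>3\}$ and weights $a_\pm=e^5\Lambda$. We take $r$ so large
that $m<c$. Then $Q(v,h_1)>0$ everywhere. Let $E$ be minimising for $(v,h_1)$.
By Lemma~\ref{lem:local}\,(ii), $x_-\in E$ and $x_+\notin\overline E$, so $\partial E$ is
not empty. Any of its components contradicts Proposition~\ref{prop:stab}.

\medskip
\noindent\underline{\emph{Step 3: A non-compact bubble meeting $\gamma$.}}
We turn to Theorem~\ref{thm:main}\,(ii). Suppose that $\Gamma$ is not a plane and that
$\lambda_1^2(\Gamma)\ge-1$. By Proposition~\ref{prop:pair}\,(ii) there are an admissible
pair $(v,h_0)$ and a closed ball $\mathcal K$ such that $P(v,h_0)>0$ everywhere and
$Q(v,h_0)>0$ outside the interior of $\mathcal K$. Define
\[
 p:=P(v,h_0)\ \text{ on }\mathcal K,\qquad p:=Q(v,h_0)\ \text{ on }\R^3\setminus\mathcal K.
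\]
This function has a positive infimum on every bounded set.

Since $d\circ\gamma$ is $1$-Lipschitz, \eqref{eq:channel} implies
$\sum_{j\in\mathbb Z}e^{-\theta d(\gamma(j))}<\infty$. Hence $d(\gamma(t))\to\infty$ and
$|\gamma(t)|\to\infty$ as $|t|\to\infty$. Choose $\kappa\in(0,1)$ with $2\kappa^2>\theta$
and put $x_j:=\gamma(j)$, $r_j:=\kappa d(x_j)$. On $\mathcal B_j$ we have
$d\ge(1-\kappa)d(x_j)$, so these balls leave every compact set. We retain only the indices
$|j|\ge j_0$, with $j_0$ so large that $r_j\ge3$ and
$\overline{\mathcal B}_j\subset\{d>3\}\setminus\mathcal K$. The inequality
$2\kappa^2>\theta$ gives $\sum_jr_j^3e^{-2\kappa r_j}<\infty$. So we can choose weights with
\[
 a_j\to\infty\ \text{ as }|j|\to\infty,\qquad\sum_ja_jr_j^3e^{-2\kappa r_j}<\infty.
\]
Let $\Phi$, $m$ and $h_\eps$ be as in Step~1. By~\eqref{eq:b},
\begin{equation}\label{eq:Phi}
 \inf_{B_1(\gamma(t))}\Phi\to\infty\qquad\text{as }|t|\to\infty.
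\end{equation}

For $\eps>0$ let $E_\eps$ be minimising for $(v,h_\eps)$. Each $\mathcal B_j$ is covered by
at most $Cr_j^3$ unit balls centred in $\mathcal B_j$. Their doubles lie in $\{d>1\}$, so
Lemma~\ref{lem:local}\,(i) applies to them. Therefore
\begin{equation}\label{eq:cost}
 \int_{\partial E_\eps}m\le C_1,
\end{equation}
with a constant $C_1>0$ which does not depend on $\eps$.

By~\eqref{eq:Phi} and Lemma~\ref{lem:local}\,(ii), $\gamma(t)\in E_\eps$ for all large
negative $t$, and $\gamma(t)\notin\overline{E_\eps}$ for all large positive $t$. Hence
$\gamma$ meets only finitely many components of $\partial E_\eps$. We claim that one of
them is non-compact. Otherwise they enclose bounded domains $D_1,\dots,D_k$. The function
$\one_{E_\eps}+\sum_i\one_{D_i}$, taken modulo $2$, does not jump across these components,
so it extends to a locally constant function on a neighbourhood of the image of $\gamma$.
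But it equals $1$ at $\gamma(t)$ as $t\to-\infty$ and $0$ as $t\to+\infty$, which is
impossible. Thus there are a non-compact component $\Sigma_\eps$ of $\partial E_\eps$ and a
point $\gamma(t_\eps)\in\Sigma_\eps$.

\medskip
\noindent\underline{\emph{Step 4: Proof of Theorem~\ref{thm:main}\,(ii).}}
Outside $\mathcal K$ we have $Q(v,h_\eps)\ge-\eps m$ by~\eqref{eq:Qeps}, and
$\Sigma_\eps\cap\mathcal K$ is compact. By~\eqref{eq:cost}, the negative part of
$Q(v,h_\eps)$ is integrable over $\Sigma_\eps$, so Proposition~\ref{prop:stab} applies.
Near $\mathcal K$ we have $\Phi=0$ and $h_\eps=h_0$. Together with $P\ge Q$
and~\eqref{eq:Qeps}, this shows that
\[
 P(v,h_\eps)\ge p+4(1-\kappa)\eps\Phi-\eps m\qquad\text{on }\R^3.
\]
Now~\eqref{eq:key} and~\eqref{eq:cost} yield
\begin{equation}\label{eq:final}
 \boxed{\ \int_{\Sigma_\eps}\Big(p+4(1-\kappa)\eps\Phi+\tfrac34H^2\Big)\le\eps C_1.\ }
\end{equation}
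All terms of the integrand are non-negative.

Let $N:=2C_1/c_0$, with $c_0$ from Theorem~\ref{thm:tools}\,(d). By~\eqref{eq:Phi} there is
$T>0$, independent of $\eps$, such that $4(1-\kappa)\Phi\ge N$ on $B_1(\gamma(t))$ whenever
$|t|\ge T$. Choose $\eps$ so small that $\eps N\le\frac34$ and that $\eps N\le p$ on the
bounded set $\bigcup_{|t|\le T}B_1(\gamma(t))$. Whatever the value of $t_\eps$, the
integrand in~\eqref{eq:final} is then at least $\eps N(1+H^2)$ on
$\Sigma_\eps\cap B_1(\gamma(t_\eps))$. Theorem~\ref{thm:tools}\,(d) gives
\[
 2\eps C_1=\eps Nc_0\le\eps C_1.
\]
This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
\noindent\underline{\emph{Step 5: Proof of Corollary~\ref{cor:main}.}}
Write points as $(x,z)\in\R^2\times\R$. Choose a cylinder
$Z=\{|x|\le R,\ |z|\le R'\}$, with $R'>\max_{|x|\le R}|f(x)|$, outside which $\Gamma$
coincides with the graph of $f$.

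(i) The sets $\{z>f(x)\}\setminus Z$ and $\{z<f(x)\}\setminus Z$ are connected and lie on
opposite sides of $\Gamma$. After relabelling, they are contained in $\Omega_+$ and
$\Omega_-$, respectively. Let $\gamma(t)=(0,t)$. For every $\eps>0$ we have
$|f(x)|\le C_\eps e^{\eps|x|}$, and so for large $|t|$
\[
 d(\gamma(t))\ge\min\Big\{\frac{|t|}{2},\ \frac1\eps\ln\frac{|t|}{2C_\eps}\Big\}.
\]
Hence the integral in~\eqref{eq:channel} converges for every $\theta>0$, and
Theorem~\ref{thm:main}\,(ii) applies.

(ii) Now $f$ is globally Lipschitz, so (i) applies and $\Op$ is well defined. Given
$\eps>0$, enlarge $Z$ so that $|\nabla f|\le\eps$ for $|x|>R$. We use the elementary bound
\begin{equation}\label{eq:1d}
 \int_\R|\psi'|^2-a\psi(z_0)^2\ge-\frac{a^2}{4}\int_\R\psi^2,
 \qquad a>0,\ z_0\in\R,\ \psi\in H^1(\R),
\end{equation}
on vertical lines, with $a=\alpha(1+|\nabla f(x)|^2)^{1/2}$. It gives
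$\frh_{\alpha,\Gamma}[u]\ge-\frac14\alpha^2(1+\eps^2)\|u\|^2$ for every $u$ vanishing on $Z$.
Take smooth $\xi_1,\xi_2$ such that $\xi_1^2+\xi_2^2=1$, $\xi_1$ has compact support,
$\xi_1=1$ on $Z$, and $|\nabla\xi_1|^2+|\nabla\xi_2|^2\le\eps^2$. The IMS localisation
formula yields
\[
 \frh_{\alpha,\Gamma}[u]\ge-\big(\tfrac14\alpha^2(1+\eps^2)+\eps^2\big)\|u\|^2
 -C\|\xi_1u\|^2,\qquad u\in H^1(\R^3).
\]
The last term tends to zero along any sequence converging weakly to zero in $H^1(\R^3)$.
Weyl's criterion and the limit $\eps\to0+$ give
$\inf\sigma_{\rm ess}(\Op)\ge-\frac14\alpha^2$. By (i), $\lambda_1^\alpha(\Gamma)$ is
therefore a discrete eigenvalue. If $u$ is a corresponding eigenfunction, then so is $|u|$,
and $|u|>0$ by Harnack's inequality. Thus every such eigenfunction has constant sign, and
the eigenvalue is simple.\qed

\section{Discussion}\label{sec:dis}

Part (ii) of Theorem~\ref{thm:main} fails under the hypothesis of part (i). To see this,
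let $\alpha=2$ and let $\Gamma$ be the union of mutually exterior spheres $S_j$ of radius
$j=1,2,\dots$, with $\dist(S_j,S_k)\ge5(j+k)$ for $j\ne k$. Both sides of $\Gamma$ contain
arbitrarily large balls. For $x\in S_j$,
\[
 2\int_\Gamma\frac{e^{-|x-y|}}{4\pi|x-y|}\dd\sigma(y)
 \le1-e^{-2j}+2\sum_{k\ne j}k^2e^{-5(j+k)}<1.
\]
By the Schur test and the Birman--Schwinger principle~\cite{BEKS},
inequality~\eqref{eq:q} holds. So $\lambda_1^2(\Gamma)=-1$, although $\Gamma$ is not a plane.

The strict inequality is also special to low dimension. Let $\Gamma\subset\R^{N+1}$,
$N\ge3$, be the graph of $\beta f$, with $f$ Lipschitz and compactly supported. Put
$\rho=\beta^2|\nabla f|^2$, assume $\rho\le\frac12$, and let
$\widetilde u(x,z)=u(x,z+\beta f(x))$. At corresponding points,
$|\nabla u|^2\ge\frac12|\nabla_x\widetilde u|^2+(1-\rho)|\partial_z\widetilde u|^2$.
So~\eqref{eq:1d} gives
\[
 \frh_{\alpha,\Gamma}[u]+\frac{\alpha^2}{4}\int_{\R^{N+1}}u^2
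 \ge\frac12\int_{\R^{N+1}}\Big(|\nabla_x\widetilde u|^2
 -\frac{\alpha^2\rho}{1-\rho}\,\widetilde u^2\Big).
\]
By Hardy's inequality in $\R^N$, the right-hand side is non-negative for small $\beta$.
Weak local deformations therefore produce no spectrum below $-\frac14\alpha^2$ in
dimensions four and higher, as was anticipated in~\cite{EKL18}.

Two questions remain open. First, we do not know whether~\eqref{eq:channel} can be
weakened to $d(\gamma(t))\to\infty$; summability is used in the choice of the weights
$a_j$ that leads to~\eqref{eq:cost}. In particular, our theorem does not decide the case
of a connected surface whose curvatures vanish at infinity but one of whose sides widens
too slowly for~\eqref{eq:channel}. Second, our argument is indirect and gives no lower
bound on the binding energy. It would be interesting to have a geometric bound that
agrees with Proposition~\ref{prop:known}\,(iii) for weak deformations.

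\end{document}
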